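# Nonlinear stability of the chromomagnetic vacuum in higher-dimensional Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramidi found the condition under which a covariantly constant chromomagnetic field has no negative modes. We show that, if there are enough field-free directions, this condition governs the full nonlinear Yang–Mills equations for every compact simple gauge group. Suppose that the condition holds strictly and that there are $m\ge3$ field-free space directions. Then all small compactly supported perturbations exist globally and decay as $t^{-m/2}$. In the critical case $m=2$ we prove global stability under a non-resonance condition. This condition always holds for $SU(2)$ and, in odd space-time dimension, holds for almost every background of any group. Marginal backgrounds, which have zero modes, are stable for $m\ge7$. Conversely, negative modes cause nonlinear instability in every dimension. The lowest space-time dimension in which we obtain a nonlinearly stable vacuum is $d=9$.

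## 1 Introduction

A constant chromomagnetic field is the simplest candidate for a nonperturbative Yang–Mills vacuum. It was proposed by Savvidy [1], and Nielsen and Olesen [2] found that in four dimensions its fluctuation operator has negative modes. Avramidi [3] treated arbitrary groups and dimensions. He showed that the negative modes disappear when, for every root, the largest invariant of the field is smaller than the sum of the others. Later work computed the effective potential of such vacua [4] and moved them to products of spheres [5]. The classical four-dimensional instability has been studied by linear analysis and by simulation [6].

The stability established in [3–5] concerns the quadratic part of the action, and it does not settle the fate of a small but finite perturbation. For $d\ge6$ the energy does not control regularity, and smooth solutions can blow up [7]. Moreover, charged gluons are trapped on Landau orbits and disperse only along the field-free directions. They form an infinite tower of massive fields, coupled quadratically to each other and to massless neutral gluons.

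The closest nonlinear results known to us concern other equations. Andersson, Blue, Wyatt and Yau [8] proved the stability of supersymmetric compactifications of the Einstein equations with at least nine free space directions. Laillet [9] proved long-time existence for a quadratic wave equation with partial harmonic confinement. We know of no earlier nonlinear stability theorem for a nonzero constant chromomagnetic field, and the aim of this paper is to prove one.

We consider the pure Yang–Mills equations with a compact simple Lie algebra $\mathfrak g$ in $d$-dimensional Minkowski space of signature $(-+\cdots+)$. The coordinates are
$$(t,y,x),\qquad y\in\mathbb R^m,\quad x\in\mathbb R^k,\qquad d=1+m+k .$$
The background $\mathcal F\neq0$ is constant, lies in a Cartan subalgebra, and has only $x$-components $\mathcal F_{ij}$.

On the root space $\alpha$ the operator $\mathrm{ad}\,\mathcal F_{ij}$ acts as $iF_{ij}(\alpha)$. We call $\alpha$ *charged* if $F(\alpha)\ne0$. The nonzero eigenvalues of $F(\alpha)$ are then $\pm iH_j(\alpha)$, with $H_1\ge\dots\ge H_q>0$. Put
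$$\kappa(\alpha)=H_2(\alpha)+\dots+H_q(\alpha)-H_1(\alpha),\qquad \kappa=\min_{\alpha\ \rm charged}\kappa(\alpha).\tag{1}$$
The stability condition of [3] is $\kappa>0$. It requires $q\ge3$, and hence $k\ge6$. The backgrounds with $\kappa=0$ are marginal.

We prove global nonlinear stability in three cases:

* **(a)** $\kappa>0$ and $m\ge3$;
* **(b)** $\kappa>0$, $m=2$, and the background is non-resonant in the sense of (17);
* **(c)** $\kappa\ge0$ and $m\ge7$.

For $\kappa<0$ we prove nonlinear instability. The precise statements are Theorems 1 and 2 in Section 6.

We use the hyperboloidal method of Klainerman [10, 11] in the variables $(t,y)$. For case (b) we use normal forms [12] along rays, as Delort, Fang and Xue [13] did for systems of two Klein–Gordon fields. What we add is a way to handle the massless neutral gluons. Their spreading in $x$ replaces a mass in the energy estimate, and it gives them extra decay along each ray.

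A remark on notation is needed. Norms use the Euclidean sum over vector components and an invariant scalar product on $\mathfrak g$. Constants in $\lesssim$ and $\simeq$ may depend on the background, the number of derivatives and the radius of the initial support. They never depend on time or on the size of the data.

## 2 Perturbations of a covariantly constant background

Take the potential $\mathcal A_i=-\frac12\mathcal F_{ij}x^j$ and let $\nabla=\partial+\mathrm{ad}\,\mathcal A$. The field $\mathcal A+a$ has covariant derivative $D=\nabla+\mathrm{ad}\,a$ and strength
$$\mathcal G_{\mu\nu}=\mathcal F_{\mu\nu}+\nabla_\mu a_\nu-\nabla_\nu a_\mu+[a_\mu,a_\nu].$$
With $\chi=\nabla^\mu a_\mu$, direct expansion gives
$$D^\mu\mathcal G_{\mu\nu}+D_\nu\chi=\nabla^\mu\nabla_\mu a_\nu+2[\mathcal F_{\nu\mu},a^\mu]+\mathcal N_\nu ,$$
$$\mathcal N_\nu=2[a^\mu,\nabla_\mu a_\nu]-[a^\mu,\nabla_\nu a_\mu]+[a^\mu,[a_\mu,a_\nu]].\tag{2}$$
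We solve the semilinear wave system obtained by setting this expression to zero:
$$Pa=\mathcal N,\qquad P=\partial_t^2-\partial_y^2+M^2,\qquad (M^2a)_\nu=-\nabla_i\nabla_ia_\nu-2[\mathcal F_{\nu\mu},a^\mu].\tag{3}$$
Here $i$ runs over the $x$-directions. The operator $\Delta=-\partial_y^2+M^2$ is the spatial part of the gluon operator of [3].

The initial data are smooth compactly supported spatial fields $(\mathbf a,\mathbf E)$ satisfying the Gauss law $\mathbf D\cdot\mathbf E=0$. For example, $\mathbf a$ is arbitrary if $\mathbf E=0$. At the initial time we put
$$a_0=0,\qquad \partial_t\mathbf a=\mathbf E,\qquad \partial_ta_0=\nabla\cdot\mathbf a .\tag{4}$$
Then $\chi=0$ initially, and the Gauss law together with (3) gives $D_0\chi=0$ initially. The identity $D^\nu D^\mu\mathcal G_{\mu\nu}=0$ yields $D^\nu D_\nu\chi=0$. Hence $\chi\equiv0$, and a solution of (3), (4) solves the Yang–Mills equations $D^\mu\mathcal G_{\mu\nu}=0$.

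Write $a=b+w$. The *neutral* part $b$ lies in the centralizer of $\mathcal F$, which is a subalgebra. The *charged* part $w$ lies in its orthogonal complement.

On neutral fields $M^2=-\partial_x^2$. On a charged root space the Landau levels and the eigenvalues of the spin term give the numbers
$$\sum_i(2n_i+1)H_i(\alpha)+\{0\ \text{or}\ \pm2H_j(\alpha)\},\qquad n_i=0,1,2,\dots\tag{5}$$
These form the spectrum of $M^2$ if $F(\alpha)$ is nondegenerate on $\mathbb R^k$. Otherwise each of them begins a half-line of spectrum. The smallest is $\kappa(\alpha)$, in agreement with [3].

Until the last part of Section 6 we assume $\kappa\ge0$, and $M$ is the nonnegative square root of $M^2$. Let $\nabla^J$ denote a product of $|J|$ derivatives $\nabla_i$, and put $\|u\|_\sigma=\sum_{|J|\le\sigma}\|\nabla^Ju\|_{L^2_x}$. Then
$$\|u\|_\sigma\simeq\|(1+M^2)^{\sigma/2}u\|_{L^2_x}.\tag{6}$$
Indeed, the commutators $[\nabla_i,\nabla_j]$ are constant matrices commuting with $\nabla$. Integration by parts and induction therefore give (6) with $-\nabla_i\nabla_i$ in place of $M^2$. These two operators commute and differ by a constant matrix. If $\kappa>0$, then also $\|w\|_\sigma\simeq\|M^\sigma w\|_{L^2_x}$.

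By Kato's inequality $|\partial|u||\le|\nabla u|$, the Sobolev inequalities hold for $\nabla$. Thus $\|\cdot\|_\sigma$ is an algebra norm for $\sigma>k/2$. For $k\ge6$ we have $p_*:=2k/(k-2)<k$ and
$$\|u\|_{L^{p_*}_x}\lesssim\|\nabla u\|_{L^2_x},\qquad \|u\|_{L^p_x}\lesssim\sum_{1\le|J|\le k}\|\nabla^Ju\|_{L^2_x}\quad(p_*\le p\le\infty).\tag{7}$$
The right sides contain no undifferentiated term. This is what replaces a mass for $b$.

## 3 Energy estimates on hyperboloids

Let $m\ge2$. After a rescaling and a time translation, the data are given at $t=2$ in the unit ball. The solution is then supported in $K=\{|y|\le t-1\}$. Let $\mathcal H_s$ be the surface $t^2-|y|^2=s^2$, with $x$ arbitrary and with measure $dy\,dx$. In $K$ we have $s\le t\le s^2$.

Let $\Gamma$ range over the translations $\partial\in\{\partial_t,\partial_{y_c}\}$, the boosts $L_c=t\partial_{y_c}+y_c\partial_t$ and the rotations of $y$. These act on the Cartesian components of $a$ and commute with $P$, $M$ and $\nabla_i$. A commutator $[\Gamma,\partial]$ is zero or a translation. We call $\nabla^J\Gamma^Ia$ a *monomial of order* $|I|+|J|$.

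The energy
$$\mathcal E[u](s)=\int_{\mathcal H_s}\Big(\big|\tfrac st\partial_tu\big|^2+\sum_c|t^{-1}L_cu|^2+|Mu|^2\Big)dy\,dx$$
satisfies $\mathcal E'=2\int_{\mathcal H_s}\frac st\langle\partial_tu,Pu\rangle$. Fix $N\ge2d+1$ and put
$$e(s)=\sum_{|I|+j\le N}\mathcal E[M^j\Gamma^Ia](s)^{1/2}.$$
By (6),
$$e'(s)\lesssim\sum_{|I|+|J|\le N}\|\nabla^J\Gamma^I\mathcal N\|_{L^2(\mathcal H_s)}.\tag{8}$$

Let $\varepsilon=\|(\mathbf a,\mathbf E)\|_{H^{N+2}}$ be small. Standard local theory gives a solution of size $O(\varepsilon)$ on $2\le t\le4$, and $e(2)\le C_0\varepsilon$. The part of the support with $s\le S$ is compact, so the solution continues as long as $e$ stays finite.

Since $\partial_{y_c}=t^{-1}L_c-(y_c/t)\partial_t$, the quantity $e$ bounds the following in $L^2(\mathcal H_s)$:

1. $\frac st\nabla^J\partial\,\Gamma^Ia$ for $|I|+|J|\le N$;
2. if $\kappa>0$, the monomials $\nabla^J\Gamma^Iw$ with $|I|\le N$ and $|I|+|J|\le N+1$, and the same monomials of $b$ provided $|J|\ge1$.

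By (7), $e$ also bounds $\Gamma^Ib$ in $L^2_yL^{p_*}_x$ for $|I|\le N$.

For $f$ supported in $K$, Lemma 7.6.1 of [11] states that
$$\sup_{\mathcal H_s}t^{m}|f(t,y)|^2\lesssim\sum_{|I|\le[m/2]+1}\int_{\mathcal H_s}|\Gamma^If|^2dy .$$
Apply this at each $x$ and use Minkowski's inequality. For $2\le p\le\infty$ we obtain
$$\sup_{\mathcal H_s}t^{m/2}\|f\|_{L^p_x}\lesssim\sum_{|I|\le m}\|\Gamma^If\|_{L^2_yL^p_x(\mathcal H_s)}.\tag{9}$$

For the rest of this section let $\kappa>0$. Then (7) and (9) give, for monomials of order at most $N-d$,
$$t^{m/2}\Big(\|\nabla^J\Gamma^Ia\|_{L^k_x\cap L^\infty_x}+\|\nabla^J\Gamma^Iw\|_{L^2_x}\Big)\lesssim e(s).\tag{10}$$
Put $N_0=[(N+1)/2]\le N-d$. Let $U(s)$ be the supremum of $t^{m/2}\|\nabla^J\Gamma^Ia\|_{L^k_x\cap L^\infty_x}$ over $\mathcal H_s$ and over orders at most $N_0$. Thus $U\lesssim e$.

Each term on the right of (8) is a bracket of two or three monomials of total order at most $N+1$. All factors except one of highest order have order at most $N_0$, so they are controlled by $U$. There are three possibilities for the remaining factor.

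* It is as in item 2. We put it in $L^2$ and the others in $L^\infty$.
* It is $\Gamma^Ib$ with $|I|\le N$. We use $1/p_*+1/k=1/2$ and put one other factor in $L^\infty_yL^k_x$.
* It contains $N+1$ operators $\Gamma$. Then one of them is the translation already present in (2), and item 1 applies with a loss $t/s$. This loss is harmless, since $(t/s)t^{-m/2}\le s^{-m/2}$ for $m\ge2$.

Therefore
$$e'(s)\lesssim\sum_{|I|+|J|\le N}\|\nabla^J\Gamma^I\mathcal N\|_{L^2(\mathcal H_s)}\lesssim s^{-m/2}\,U\,\big(1+s^{-m/2}U\big)\,e .\tag{11}$$

For $m\ge3$ this will suffice. For $m=2$ the factor $s^{-1}$ is not integrable, and we need a bound on $U$ that does not grow with $e$. The next two sections provide it.

## 4 Contribution of neutral fields

In this section and the next, $m=2$ and $\kappa>0$. We assume that, for some $0<\eta\le1$,
$$e(s)\le\eta s^\delta\quad(2\le s\le S),\qquad \delta=\tfrac1{10}.\tag{12}$$
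All constants will be independent of $\eta$ and $S$.

Write $(t,y)=s\,(\omega_0,\omega)$ with $\omega\in\mathbb R^2$ and $\omega_0=\sqrt{1+|\omega|^2}$. A *ray* is a line of fixed $\omega$. If $\Omega$ is the rotation of $y$, then
$$sPu=(\partial_s^2+M^2)(su)-s^{-2}\Lambda(su),\qquad \Lambda=L_1^2+L_2^2-\Omega^2 .\tag{13}$$

Let $\varphi=\nabla^J\Gamma^Ib$ have order at most $N-d$. On each ray, $v=s\varphi$ solves a wave equation in $1+k$ dimensions:
$$(\partial_s^2-\partial_x^2)v=g:=s\nabla^J\Gamma^I\mathcal N_{\rm neutral}+s^{-1}\Lambda\varphi .$$
We use the Strichartz estimate [14, Corollary 1.3] for the admissible pair $(2,2k)$. Together with Duhamel's formula it gives
$$\|v\|_{L^2([2,T];L^{2k}_x)}\lesssim\|v(2)\|_{\dot H^{k/2-1}}+\|\partial_sv(2)\|_{\dot H^{k/2-2}}+\int_2^T\|g\|_{\dot H^{k/2-2}}\,ds .\tag{14}$$

Since $k\ge6$, we have $k/2-2\ge1$. Hence all norms on the right are bounded by $L^2$ norms of between $1$ and $k$ derivatives in $x$. In particular, the term $\Lambda\varphi$ is controlled by item 2 of Section 3.

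Now take the $L^2(d\omega)$ norm of (14). Since $dy=s^2d\omega$, we have $\|su\|_{L^2(d\omega)}=\|u\|_{L^2(dy)}$. By (11) and (12), the $L^2(d\omega)$ norm of the integrand is $\lesssim\eta^2s^{2\delta-1}+\eta s^{\delta-2}$. The data terms are $\lesssim\eta$, because the support on $\mathcal H_2$ is compact. Put
$$\Phi(s)=\sum_{|I|+|J|\le N-d}\|\nabla^J\Gamma^Ib\|_{L^2_yL^{2k}_x(\mathcal H_s)} .$$
We obtain
$$\|\Phi\|_{L^2[2,T]}\lesssim\eta T^{2\delta}\qquad(T\le S).\tag{15}$$

Let $U_0(s)$ be the supremum of $t\|\nabla^J\Gamma^Ib\|_{L^k_x\cap L^\infty_x}$ over $\mathcal H_s$ and over orders at most $N-d-3$. We use (9), the embedding $W^{1,2k}\subset L^\infty$, and interpolation of $L^k$ between $L^{2k}$ and $L^{p_*}$. This gives
$$U_0\lesssim\Phi+\Phi^\theta(\eta s^\delta)^{1-\theta},\qquad \theta=\frac{k-4}{k-3}\ge\frac23 .$$
By (15) and Hölder's inequality,
$$\frac1T\int_{[T,2T]\cap[2,S]}U_0\,ds\lesssim\eta\,T^{2\delta-1/3}.$$
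Since $3\delta<1/3$, summation over dyadic $T$ yields
$$\int_2^S s^{\delta-1}U_0(s)\,ds\lesssim\eta .\tag{16}$$
Thus, on average in $s$, the neutral fields decay faster than the critical rate $1/t$.

## 5 Contribution of charged fields

Let $\Sigma(\alpha)$ be the spectrum of $M$ on the root space $\alpha$; note that $\Sigma(-\alpha)=\Sigma(\alpha)$. We call the background *non-resonant* if there are $c>0$ and an integer $\tau\ge0$ such that
$$|\mu_1-\mu_2-\mu_3|\ge c\,(\mu_1+\mu_2+\mu_3)^{-\tau},\qquad\mu_j\in\Sigma(\alpha_j),\tag{17}$$
for every ordered triple of charged roots with $\alpha_1+\alpha_2+\alpha_3=0$. For $SU(2)$ there are no such triples, so the condition is empty.

Condition (17) fails if $\Sigma(\alpha_1)$ contains a half-line. Every root occurring in a triple therefore has the discrete spectrum (5), with $O(\lambda^k)$ distinct frequencies below $\lambda$.

Assume (17), and take $N\ge10d+4\tau$. Fix a ray and put $v_I=t\,\Gamma^Iw$. Since $\omega_0$ is constant on the ray, (13) gives
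$$(\partial_s^2+M^2)v_I=f_I,\qquad f_I=\frac1{\omega_0s}\sum Q(v_{I_1},v_{I_2})+r_I .\tag{18}$$

The sum collects the quadratic terms in which both factors are charged. It is finite, and $|I_1|,|I_2|\le|I|+1$. Each $Q(u,u')$ is the charged part of a constant-coefficient combination of brackets of $u$ with $u'$ or with $\nabla_iu'$.

The remainder $r_I$ consists of $s^{-2}t\Lambda\Gamma^Iw$, the cubic terms, and the quadratic terms with one neutral factor. Every nonlinear term has a charged factor, because the neutral fields form a subalgebra. We put that factor in $L^2_x$ and the others in $L^\infty_x$. For $|I|+\sigma\le N-2d$, the bounds (10) and (12) then give
$$\|r_I\|_\sigma\lesssim\eta s^{3\delta-2}+\eta s^{\delta-1}U_0(s),\qquad \|f_I\|_\sigma\lesssim\eta s^{2\delta-1}.\tag{19}$$

Introduce the profiles
$$h_I^\pm=e^{\mp isM}(\partial_s\pm iM)v_I,\qquad v_I=(2iM)^{-1}\big(e^{isM}h_I^+-e^{-isM}h_I^-\big).$$
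They satisfy $\partial_sh_I^\pm=e^{\mp isM}f_I$. The operator $\partial_s=\frac st\partial_t+\frac{y_c}{st}L_c$ has bounded coefficients in $K$. So, in the same range of orders,
$$\|h_I^\pm\|_\sigma\lesssim\eta s^\delta,\qquad\|\partial_sh_I^\pm\|_\sigma\lesssim\eta s^{2\delta-1}.\tag{20}$$

We now remove the growth in the first bound for $|I|+\sigma\le N_0+k$, by integrating $\partial_sh_I^\pm$ from $2$ to $T\le S$. The initial value is $O(\eta)$. The contribution of $r_I$ is $O(\eta)$ by (16) and (19).

In the terms $Q$, decompose both arguments and the result into root spaces. Only triples of charged roots contribute. Decompose further with the eigenprojectors $\Pi_\mu$ of $M$. Up to constant factors and the factor $\omega_0^{-1}\le1$, we obtain sums over $\mu_1,\mu_2,\mu_3$ of
$$\int_2^T\frac{e^{is\phi}}{s}\,\Pi_{\mu_1}Q\big(\Pi_{\mu_2}M^{-1}h^\pm_{I_1},\,\Pi_{\mu_3}M^{-1}h^\pm_{I_2}\big)\,ds,\qquad\phi=\pm\mu_1\pm\mu_2\pm\mu_3,\tag{21}$$
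with independent signs. All frequencies are at least $\sqrt\kappa$, so (17) gives $|\phi|^{-1}\lesssim(\mu_1\mu_2\mu_3)^\tau$.

Put $\nu=\tau+k+1$. By (6) and the algebra property,
$$\|\Pi_{\mu_1}Q(\Pi_{\mu_2}u,\Pi_{\mu_3}u')\|_\sigma\lesssim(\mu_1\mu_2\mu_3)^{-\nu}\,\|u\|_{\sigma+2\nu+1}\,\|u'\|_{\sigma+2\nu+1}.$$
The orders required here are at most $N_0+3k+2\tau+4\le N-2d$, so (20) applies.

Integrate (21) by parts in $s$, using the phase $e^{is\phi}$. The boundary terms are $O(\eta^2s^{2\delta-1})$, and the new integrand is $O(\eta^2s^{3\delta-2})$. Both carry the factor $(\mu_1\mu_2\mu_3)^{-k-1}$, which is summable over the frequencies. Hence $\|h_I^\pm\|_\sigma\lesssim\eta$, and so $\|v_I\|_\sigma\lesssim\eta$, uniformly in the ray.

By Sobolev embedding in $x$, the charged monomials of order at most $N_0$ satisfy $t\|\nabla^J\Gamma^Iw\|_{L^k_x\cap L^\infty_x}\lesssim\eta$. Thus
$$U(s)\lesssim\eta+U_0(s).\tag{22}$$

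## 6 Asymptotic behavior of the perturbations and the stability of the vacuum

We can now close the estimates.

**Case (a).** As long as $e\le1$, (11) and $U\lesssim e$ give $e'\lesssim s^{-m/2}e^2$. The coefficient is integrable for $m\ge3$. For small $\varepsilon$ it follows that $e\le2C_0\varepsilon$ for all $s$, and (10) gives the decay $\varepsilon t^{-m/2}$.

**Case (b).** Take $\eta=4C_0\varepsilon$ in (12). By (11), (22) and (16),
$$e(s)\le C_0\varepsilon\exp\Big(C\int_2^s\frac{\eta+U_0(s')}{s'}\,ds'\Big)\le C_0\varepsilon\,e^{C\eta}s^{C\eta}.$$
For small $\varepsilon$ this is at most $\frac12\eta s^\delta$. By continuity, (12) therefore holds for all $S$. The bound (10) gives the decay $\varepsilon t^{-1+C\varepsilon}$.

**Case (c).** Here we use Hardy's inequality in place of the spectral gap, in the spirit of [8]. The operator $t^{-1}L_c$ is the $y_c$-derivative along $\mathcal H_s$, and $|y|\le t$. Hence $\|t^{-1}u\|_{L^2(\mathcal H_s)}\lesssim\mathcal E[u]^{1/2}$.

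Together with (6) and item 1 of Section 3, this shows that every monomial $f$ occurring in (8) obeys $\|t^{-1}f\|_{L^2(\mathcal H_s)}\lesssim e$. Applying (9) to $t^{-1}f$ gives $|f|\lesssim t^{1-m/2}e$ for orders at most $N-d$. Consequently
$$e'\lesssim s^{2-m/2}e^2+s^{3-m}e^3 .$$
Both coefficients are integrable for $m\ge7$, so $e\le2C_0\varepsilon$ for all $s$.

Negative times follow by time reversal. We have proved the following result.

**Theorem 1.** *Let the background satisfy (a), (b) or (c), and let $R>0$. There are $N$, $\varepsilon_0>0$ and $C$ with the following property. Let $(\mathbf a,\mathbf E)$ be smooth data at $t=0$ that satisfy the Gauss law, are supported in the ball of radius $R$ about the origin, and have $\varepsilon=\|(\mathbf a,\mathbf E)\|_{H^{N+2}}\le\varepsilon_0$. Then the Yang–Mills equations have a global smooth solution with these data. In the gauge $\nabla^\mu a_\mu=0$ fixed by (4),*
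$$\sup_{y,x}\big(|a|+|\mathcal G-\mathcal F|\big)\le C\varepsilon\,(1+|t|)^{-\rho},\qquad 
\rho=\begin{cases}m/2&\text{in case (a)},\\ 1-C\varepsilon&\text{in case (b)},\\ m/2-1&\text{in case (c)}.\end{cases}$$

For example, let $h$ be any nonzero element of the Cartan subalgebra and take
$$\mathcal F=h\,(dx^1\wedge dx^2+dx^3\wedge dx^4+dx^5\wedge dx^6).$$
Then $\kappa>0$. This vacuum is nonlinearly stable in $d\ge10$ for every group, and in $d=9$ for $SU(2)$.

We next show that condition (17) is generic.

**Proposition.** *Let $k\ge6$ be even. Lebesgue-almost every background on $\mathbb R^k$ with $\kappa>0$ is non-resonant.*

*Proof.* Fix a triple of roots with sum zero. The roots $\alpha_1,\alpha_2$ are linearly independent. So $\mathcal F\mapsto(X,Y)=(F(\alpha_1),F(\alpha_2))$ is a linear map onto $\mathfrak{so}(k)^2$. Consider the map
$$(X,Y)\mapsto\big(H(X),H(Y),H(X+Y)\big)\in\mathbb R^{3k/2}.$$

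For almost every pair, each of the three matrices has distinct nonzero invariants. The gradients of its invariants are then independent and span its centralizer. A linear relation among the differentials of our map would produce a nonzero element commuting with both $X$ and $Y$. No such element exists outside a proper algebraic subset, since $\mathfrak{so}(k)$ has no center and is generated by two elements. The map is therefore a submersion almost everywhere, and it pulls null sets back to null sets.

It remains to treat the invariants as independent variables. Restrict them to a compact set on which all $H_i(\alpha_j)$ and $\kappa(\alpha_j)$ are positive. By (5), $\mu_j^2=\ell_j\cdot H(\alpha_j)\simeq|\ell_j|$, with nonzero integer vectors $\ell_j$. Put $\lambda^2=|\ell_1|+|\ell_2|+|\ell_3|$.

The inequality $|\mu_1-\mu_2-\mu_3|<\lambda^{-\tau}$ implies $|\ell_1\cdot H(\alpha_1)-(\mu_2+\mu_3)^2|\lesssim\lambda^{1-\tau}$. It thus defines a set of measure $O(\lambda^{1-\tau})$. There are $O(\lambda^{3k})$ triples of size at most $\lambda$. For $\tau=3k+2$ the measures are summable, so by the Borel–Cantelli lemma almost every point lies in only finitely many of these sets. Exact resonances form a null set, and (17) follows. ∎

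Finally we turn to backgrounds with negative modes. Let $\kappa=-\gamma^2<0$, with $m\ge0$ arbitrary. We follow the usual passage from linear to nonlinear instability [15].

Use covariant Sobolev norms on $\mathbb R^{d-1}$, and put $|||a|||=\|a\|_{d+1}+\|\partial_ta\|_d$. The analogue of (6) holds with $1+\gamma^2+\Delta$. By the spectral theorem, the linear propagator is $O(e^{\gamma t})$ in this norm. Also $\|\mathcal N\|_d\lesssim|||a|||^2$ when $|||a|||\le1$.

Let $\Pi$ be the spectral projector of $\Delta$ on $[-\gamma^2,-(3\gamma/4)^2]$. Choose a spatial field $\psi\in C_c^\infty$ with $\Pi\psi\ne0$, and take the data $(\mathbf a,\mathbf E)=(\varepsilon\psi,0)$. The function $g(t)=\|\cos(t\sqrt\Delta)\,\Pi\psi\|_{L^2}$ satisfies
$$g(t)\ge\tfrac12e^{3\gamma(t-t')/4}g(t'),\qquad t\ge t'\ge0 .\tag{23}$$

The linear solution $a^{\rm lin}$ has three properties:

* $|||a^{\rm lin}|||\lesssim\varepsilon g$, by (23);
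* $\|\partial_t\mathbf a^{\rm lin}\|_{L^2}\gtrsim\varepsilon g$ for $t\ge1$;
* $|||a_0^{\rm lin}|||\lesssim\varepsilon(1+t)$, because $\Delta\ge0$ on the time component.

As long as $|||a|||\lesssim\varepsilon g$, Duhamel's formula and (23) give
$$|||a-a^{\rm lin}|||\lesssim\varepsilon^2\int_0^te^{\gamma(t-t')}g(t')^2dt'\lesssim\varepsilon^2g(t)^2 .$$
By continuity this remains valid up to the time $T$ at which $\varepsilon g(T)$ equals a small fixed number $\vartheta$. By (23), $T\lesssim\log(1/\varepsilon)$, and $T\to\infty$ as $\varepsilon\to0$.

The electric field is $\mathbf E=\partial_t\mathbf a-\nabla a_0+[a_0,\mathbf a]$. Therefore
$$\|\mathbf E(T)\|_{L^2}\ge c\vartheta-C\vartheta^2-C\varepsilon(1+T).$$
Fixing $\vartheta$ small and then letting $\varepsilon\to0$, we obtain the following result.

**Theorem 2.** *Let $\kappa<0$, in any dimension. There are $\psi\in C^\infty_c$ and $c,C>0$ with the following property. For all small $\varepsilon>0$, the solution with data $(\varepsilon\psi,0)$ is smooth up to a time $T\le C\log(1/\varepsilon)$ at which $\|\mathbf E(T)\|_{L^2}\ge c$.*

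This conclusion is gauge invariant. By finite speed of propagation it also gives
$$\sup|\mathbf E(T)|\gtrsim(\log(1/\varepsilon))^{-(d-1)/2}\gg\varepsilon .$$
Thus for $m\ge7$ the uniform bound $|\mathbf E|\le C\varepsilon$ holds for all small compactly supported data *if and only if* there are no negative modes. The same equivalence holds for all non-marginal backgrounds with $m\ge3$.

## 7 Concluding remarks

We have turned the spectral criterion of [3] into a statement about the full Yang–Mills dynamics, with no symmetry imposed on the perturbations. With three field-free directions, the strict condition gives global existence and decay for every compact simple group. With two, it does so for $SU(2)$ and, in odd $d$, for almost every background of any group. If the condition is violated, the vacuum is nonlinearly unstable in every dimension.

Our results do not cover every background that is stable at one loop. In particular, they give no nonlinearly stable example with $5\le d\le8$.

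Some restriction on $m$ is unavoidable in a decay theorem. If $m=0$ and some $F(\alpha)$ is nondegenerate, the Landau modes do not decay even in the linear theory. The case $m=1$, the resonant backgrounds with $m=2$, and the marginal backgrounds with $m\le6$ remain open. We have also assumed compactly supported data, and we have treated the classical equations without matter fields.
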